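\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\So}{S^{\mathrm{odd}}}
\newcommand{\Se}{S^{\mathrm{even}}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the period theorem for the \\ Ehrhart quasi-polynomials of $\{1,3\}$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every graph with all degrees in $\{1,3\}$, Liu and Osserman attached a rational polytope. Fernandes, de Pina, Ram\'irez Alfons\'in, and Robins proved that, for a connected graph, its Ehrhart quasi-polynomial has period at most~2 for trees and cubic graphs, and period~4 in all other cases. We give a short and elementary proof. As in the Verlinde formula, we expand the lattice point count in an orthogonal basis of sines. One basis vector has an exceptional norm, and it alone is responsible for period~4.

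The argument also computes the constituents, and it shows that the period for cubic graphs is exactly~2.
\end{abstract}

\tableofcontents

\section{Introduction}

In a \emph{$\{1,3\}$-graph}, every node is either a \emph{leaf}, of degree~1, or an \emph{internal node}, of degree~3. Motivated by Mochizuki's work on indigenous bundles, Liu and Osserman~\cite{LO} defined a polytope $\calP_G$ for each such graph~$G$. They found that the period of its Ehrhart quasi-polynomial divides~4, and they asked when it is smaller than the vertices of $\calP_G$ suggest. Fernandes, de Pina, Ram\'irez Alfons\'in, and Robins~\cite{FPRR} identified the graphs of period~4. Here we obtain their theorem from a single trigonometric summation.

\subsection{Ehrhart quasi-polynomials and their periods}

A function on the nonnegative integers is a \emph{quasi-polynomial} if, for some $\alpha\geq1$, it agrees with a polynomial on each residue class modulo~$\alpha$. These polynomials are its \emph{constituents}. The least such $\alpha$ is its \emph{period}, and it divides every other such~$\alpha$. Ehrhart's theorem~\cite{BR} says that $t\mapsto|t\calP\cap\ZZ^d|$ is a quasi-polynomial for every rational polytope $\calP\subset\IR^d$. This is the only result about polytopes that we use.

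\subsection{The polytopes of Liu and Osserman}

Throughout, $G=(V,E)$ is a connected $\{1,3\}$-graph, possibly with loops and parallel edges. A loop is listed twice among the edges at its node. The polytope $\calP_G$ consists of the points $w\in\IR^E$ such that, at each internal node with edges $e,f,g$,
\[
 w_e\leq w_f+w_g,\qquad w_f\leq w_e+w_g,\qquad w_g\leq w_e+w_f,\qquad w_e+w_f+w_g\leq1 .
\]
These inequalities force all coordinates into $[0,\frac12]$. If $G$ is a single edge joining two leaves, then $\calP_G:=[0,\frac12]$. We write $L_G(t):=|t\calP_G\cap\ZZ^E|$.

Let $h$ be the number of leaves of $G$ and let $k:=|E|-|V|+1$ be its cyclomatic number. Thus $G$ is a tree when $k=0$, and it is cubic when $h=0$. Summing the degrees gives $2|E|=3|V|-2h$, that is, $|V|=2(h+k-1)$.

\begin{example}\label{ex:loop}
Let $G$ be a loop $\ell$ with a pendant edge $e$, so that $h=k=1$. Then $t\calP_G$ is the triangle $0\leq w_e\leq\min\{2w_\ell,\,t-2w_\ell\}$. For $t=0,\ldots,6$, the values of $L_G(t)$ are $1,1,2,3,5,6,8$. \hfill$\square$
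\end{example}

\subsection{The main results and their context}

Our goal is a new proof of the main theorem of~\cite{FPRR}.

\begin{thm}[the period]\label{thm:main}
Let $G$ be a connected $\{1,3\}$-graph. If $G$ is a tree or is cubic, then $L_G$ has period at most~$2$. In every other case $L_G$ has period~$4$.
\end{thm}

The proof in~\cite{FPRR} splits the integer points of an auxiliary polytope into cosets and reduces $G$ to a caterpillar by nearest neighbor interchanges. It then compares the cosets through several bijections and inverts a recurrence. Trees are handled separately, by finding the vertices of their polytopes, and results of Liu and Osserman~\cite{LO} and of Wakabayashi~\cite{Wak} are needed along the way. We replace all of this by the following formula, which treats all graphs and all dilations together. Here and below, $0^0=1$.

\begin{thm}[the summation]\label{thm:sum}
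For an integer $t\geq0$, let $n:=t+2$, $m:=\floor{n/2}$, and $\theta_j:=\pi j/n$. Then $L_G(t)=M(t)+\varepsilon(t)D(t)$, where
\[
 M(t):=\frac12\Big(\frac n4\Big)^{k-1}\,\sum_{j=1}^{n-1}\frac{\sin^{2h}(m\theta_j)}{\sin^{|V|}\theta_j},
 \qquad
 D(t):=(1-2^{-k})\Big(\frac n2\Big)^{k-1},
\]
and
\[
 \varepsilon(t):=\begin{cases}
 1 & \text{if $h=0$ and $2\mid t$, or if $h\geq1$ and $4\mid t$,}\\
 0 & \text{otherwise.}
 \end{cases}
\]
\end{thm}

We shall see that $M$ has period at most~2. The two exceptions in Theorem~\ref{thm:main} are then visible: $D$ vanishes for trees, and $\varepsilon$ has period~2 for cubic graphs. A few more lines give the exact period in those cases.

\begin{thm}[the period for trees and cubic graphs]\label{thm:exact}
If the connected $\{1,3\}$-graph $G$ is a tree or is cubic, then $L_G$ has period exactly~$2$.
\end{thm}

For trees this is in~\cite{FPRR}. For cubic graphs it was asked in~\cite[Question~4.3]{LO}, and~\cite{FPRR} leaves open whether the period can be~1.

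Our tools are classical. Counting edge labelings of a trivalent graph by diagonalizing the condition at a node is the idea behind Verlinde's formula~\cite{Ver}; see Beauville~\cite{Bea} and Zagier~\cite{Zag}. Equation~\eqref{eq:key} below is that formula for the integer spin $\mathrm{SU}(2)$ fusion rules, summed over the labels at the leaves. For cubic graphs and odd $t$, Theorem~\ref{thm:sum} is known from Wakabayashi's work~\cite{Wak}; see also~\cite{FPRR0}. Corrections proportional to $(t/2+1)^{k-1}$ occur in the refined Verlinde formulas of~\cite{BHMV,AM}, as well as in~\cite{FPRR}. The treatment of cotangent sums in Section~\ref{sec:cot} extends the familiar elementary evaluation of $\sum 1/j^2$; see~\cite{AZ}. What we add is the evaluation for all $t$ and any number of leaves, and the observation that one term decides the period. Everything we need from these sources is proved below.

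\subsection{Paper organization}

Section~\ref{sec:sines} establishes Theorem~\ref{thm:sum}. Section~\ref{sec:period} deduces Theorem~\ref{thm:main} with the help of one lemma on cotangents, whose proof is in Section~\ref{sec:cot}. Section~\ref{sec:further} contains Theorem~\ref{thm:exact} and two computations.

\section{Sines and the summation}\label{sec:sines}

Fix $t\geq0$, and let $n$, $m$, and $\theta_j$ be as in Theorem~\ref{thm:sum}. The coordinates of an integer point of $t\calP_G$ lie in $A:=\{0,1,\ldots,m-1\}$, the set of integers in $[0,t/2]$. For $a,b,c\in A$, put
\[
 N(a,b,c):=\begin{cases}1&\text{if } |a-b|\leq c\leq\min\{a+b,\ t-a-b\},\\ 0&\text{otherwise.}\end{cases}
\]
Then $L_G(t)$ counts the points $w\in A^E$ with $N(w_e,w_f,w_g)=1$ at each internal node, where $e,f,g$ are the edges at that node. We expand $N$ in the vectors $\chi_1,\ldots,\chi_m\in\IR^A$ given by
\[
 \chi_j(a):=\frac{\sin((2a+1)\theta_j)}{\sin\theta_j}.
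\]

\subsection{Orthogonality}

\begin{lem}[the basis]\label{lem:basis}
The vectors $\chi_1,\ldots,\chi_m$ form an orthogonal basis of $\IR^A$ for the standard inner product, and
\[
 \omega_j:=\langle\chi_j,\chi_j\rangle=\begin{cases} n/(4\sin^2\theta_j)&\text{if } j<n/2,\\ n/2&\text{if } j=n/2.\end{cases}
\]
\end{lem}

\begin{proof}
Let $1\leq j,\ell\leq m$. The product $\sin((2a+1)\theta_j)\sin((2a+1)\theta_\ell)$ is invariant under $a\mapsto n-1-a$, and it vanishes if $2a+1=n$. Its sum over $A$ is therefore half of its sum over $\{0,\ldots,n-1\}$. Hence
\[
 \sin\theta_j\sin\theta_\ell\,\langle\chi_j,\chi_\ell\rangle=\frac{\Gamma(j-\ell)-\Gamma(j+\ell)}{4},
 \quad\text{where}\quad
 \Gamma(s):=\sum_{a=0}^{n-1}\cos\frac{(2a+1)\pi s}{n}.
\]
As the real part of a geometric sum, $\Gamma(s)$ is zero unless $n\mid s$, while $\Gamma(0)=n$ and $\Gamma(n)=-n$. Now $n$ divides $j-\ell$ only if $j=\ell$, and it divides $j+\ell$ only if $j=\ell=n/2$. This gives the orthogonality and the norms. Since $|A|=m$, the vectors form a basis.
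\end{proof}

\subsection{Leaves and internal nodes}

\begin{lem}[the nodes]\label{lem:nodes}
Let $\sigma_j:=\sin^2(m\theta_j)/\sin^2\theta_j$. For all $a,b,c\in A$,
\[
 1=\sum_{j=1}^m\frac{\sigma_j\,\chi_j(c)}{\omega_j}
 \qquad\text{and}\qquad
 N(a,b,c)=\sum_{j=1}^m\frac{\chi_j(a)\chi_j(b)\chi_j(c)}{\omega_j}.
\]
\end{lem}

\begin{proof}
As functions of $c$, both left sides are indicators of an interval $\{p,\ldots,q\}\subseteq A$. By Lemma~\ref{lem:basis}, it suffices to check that their inner products with $\chi_j$ are $\sigma_j$ and $\chi_j(a)\chi_j(b)$, respectively. Write $\theta=\theta_j$. The identity $2\sin\theta\,\sin((2c+1)\theta)=\cos(2c\theta)-\cos(2(c+1)\theta)$ telescopes to
\begin{equation}\label{eq:telescope}
 \sum_{c=p}^q\chi_j(c)=\frac{\cos(2p\theta)-\cos(2(q+1)\theta)}{2\sin^2\theta}.
\end{equation}
For the constant function, $p=0$ and $q+1=m$, so~\eqref{eq:telescope} equals $\sigma_j$.

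For $N(a,b,\cdot)$, we have $p=|a-b|$ and $q=\min\{a+b,t-a-b\}$, and $p\leq q\leq t/2$ because $0\leq a,b\leq t/2$. So $q+1$ is either $a+b+1$ or $n-(a+b+1)$. Since $2n\theta\in2\pi\ZZ$, in both cases the numerator in~\eqref{eq:telescope} is
\[
 \cos(2(a-b)\theta)-\cos(2(a+b+1)\theta)=2\sin((2a+1)\theta)\sin((2b+1)\theta).\qedhere
\]
\end{proof}

\subsection{Summing over the graph}

\begin{proof}[Proof of Theorem~\ref{thm:sum} (the summation)]
The number $L_G(t)$ is the sum, over $w\in A^E$, of a product with a factor $N(w_e,w_f,w_g)$ for each internal node and a factor~$1$ for each leaf. Expand every factor by Lemma~\ref{lem:nodes}, taking $c=w_e$ at a leaf with edge~$e$. A term of the expanded product chooses an index $j(v)$ for each node~$v$. For a fixed choice, the sum over $w$ factors over the edges, and an edge $uv$, loop or not, contributes $\langle\chi_{j(u)},\chi_{j(v)}\rangle$.

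As $G$ is connected, orthogonality leaves only the choices in which all nodes have the same index~$j$. Each edge then gives $\omega_j$, each node gives $1/\omega_j$, and each leaf gives a further factor $\sigma_j$. Since $|E|-|V|=k-1$,
\begin{equation}\label{eq:key}
 L_G(t)=\sum_{j=1}^m\omega_j^{\,k-1}\sigma_j^{\,h}.
\end{equation}

We compare this with $M(t)$. Its summand is invariant under $j\mapsto n-j$, and $|V|=2(h+k-1)$. So, for $j<n/2$, the terms $j$ and $n-j$ of $M(t)$ add up to the term $j$ of~\eqref{eq:key}. For odd $t$ this accounts for all terms, and $L_G(t)=M(t)$.

For even $t$ there remains the index $j=m=n/2$. It contributes $(n/2)^{k-1}\sigma_m^h$ to~\eqref{eq:key}, but only $2^{-k}(n/2)^{k-1}\sigma_m^h$ to $M(t)$. Thus $L_G(t)-M(t)=\sigma_m^hD(t)$. Finally, $\sigma_m=\sin^2(m\pi/2)$ is $1$ if $4\mid t$ and is $0$ otherwise, so $\sigma_m^h=\varepsilon(t)$.
\end{proof}

\section{The period for $\{1,3\}$-graphs}\label{sec:period}

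\subsection{The lemma of the cotangents}

For $n\geq2$ and $0<j<n$, let $x_j:=\cot^2(\theta_j/2)$. Given a Laurent polynomial $f\in\IR[x,x^{-1}]$, define
\[
 \So_f(n):=\sum_{\substack{0<j<n\\ j\text{ odd}}}f(x_j)
 \qquad\text{and}\qquad
 \Se_f(n):=\sum_{\substack{0<j<n\\ j\text{ even}}}f(x_j).
\]

\begin{lem}[the cotangents]\label{lem:cot}
Each of $\So_f$ and $\Se_f$ agrees with a polynomial on the even $n$ and with a polynomial on the odd~$n$. Their sum is a polynomial in~$n$. If $f$ involves only positive powers of $x$, then each of them is a polynomial in~$n$.
\end{lem}

We prove this in Section~\ref{sec:cot}. Only its first assertion is needed for Theorem~\ref{thm:main}.

\subsection{Proof of the theorem of the period}

\begin{proof}[Proof of Theorem~\ref{thm:main} (the period)]
We first show that $M$ is a quasi-polynomial of period at most~2. Write $x=x_j$. Then
\[
 \sin^2\frac{\theta_j}{2}=\frac1{1+x},\qquad
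 \cos^2\frac{\theta_j}{2}=\frac{x}{1+x},\qquad
 \frac1{\sin^{|V|}\theta_j}=\frac{(1+x)^{|V|}}{(4x)^{h+k-1}}.
\]
The angle $m\theta_j$ is $j\pi/2$ for even $n$, and $j\pi/2-\theta_j/2$ for odd~$n$. So $\sin^2(m\theta_j)$ takes the following values:
\begin{equation}\label{eq:table}
 \begin{array}{c|cc}
  & j\text{ even} & j\text{ odd}\\ \hline
  n\text{ even} & 0 & 1\\
  n\text{ odd} & 1/(1+x) & x/(1+x)
 \end{array}
\end{equation}
Since $h\leq|V|$, the factor $(1+x)^{|V|}$ cancels any power of $1+x$ in the denominator of $\sin^{2h}(m\theta_j)$. Hence the summand of $M(t)$ is a Laurent polynomial in $x_j$ that depends only on $G$ and on the parities of $n$ and~$j$.

By Lemma~\ref{lem:cot}, on each parity class we have $M(t)=n^{k-1}R(n)$ for a polynomial~$R$. This is a polynomial if $k\geq1$. If $k=0$, then $D=0$ and $M=L_G$. By Ehrhart's theorem, the rational function $R(n)/n$ then agrees with a polynomial at infinitely many points, so it too is a polynomial.

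Now consider $L_G=M+\varepsilon D$.

\medskip\noindent
{\bf Case 1.} $k=0$. Here $L_G=M$, which has period at most~2.

\medskip\noindent
{\bf Case 2.} $h=0$. Here $k\geq1$, so $D$ is a polynomial, and $\varepsilon(t)$ depends only on the parity of~$t$. So $L_G$ has period at most~2.

\medskip\noindent
{\bf Case 3.} $h\geq1$ and $k\geq1$. Here $D$ is a nonzero polynomial and $\varepsilon$ is the indicator of $4\mid t$. So the period of $L_G$ divides~4, and its constituents for $t\equiv0$ and $t\equiv2\pmod4$ differ by~$D$. Therefore the period is~4.
\end{proof}

\section{Lemma of the cotangents}\label{sec:cot}

\begin{proof}[Proof of Lemma~\ref{lem:cot} (the cotangents)]
By linearity, we may assume that $f(x)=x^r$ with $r\in\ZZ$.

Suppose that $r\geq1$. Since $(\cot\phi+\ii)^n=e^{\ii n\phi}/\sin^n\phi$, the $n-1$ distinct numbers $\cot(\pi\ell/n)$, for $0<\ell<n$, are the roots of
\[
 \frac1n\operatorname{Im}(y+\ii)^n=y^{n-1}-\frac1n\binom n3y^{n-3}+\frac1n\binom n5y^{n-5}-\cdots .
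\]
So their elementary symmetric function of degree $2s$ is $(-1)^s\frac1n\binom{n}{2s+1}$, also when $2s\geq n$, and those of odd degree vanish. These are polynomials in~$n$. By Newton's identities, so is every power sum of positive degree, and in particular so is
\[
 C_r(n):=\frac12\sum_{0<\ell<n}\cot^{2r}\frac{\pi\ell}{n}=\sum_{0<\ell<n/2}\cot^{2r}\frac{\pi\ell}{n}.
\]
As $x_j=\cot^2(\pi j/(2n))$, we obtain the polynomials
\begin{equation}\label{eq:C}
 \Se_f(n)=C_r(n)\qquad\text{and}\qquad\So_f(n)=C_r(2n)-C_r(n).
\end{equation}

If $r=0$, then $\So_f(n)=\floor{n/2}$ and $\Se_f(n)=\floor{(n-1)/2}$, with sum $n-1$.

If $r<0$, use $x_{n-j}=1/x_j$. The pair $(\So_f(n),\Se_f(n))$ is then the pair for $x^{-r}$, in the same order when $n$ is even and in the opposite order when $n$ is odd.
\end{proof}

\section{Further consequences}\label{sec:further}

\subsection{The exact period for trees and cubic graphs}

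\begin{proof}[Proof of Theorem~\ref{thm:exact} (the period for trees and cubic graphs)]
By Theorem~\ref{thm:main}, there are polynomials $p_0$ and $p_1$ that agree with $L_G$ on the even and on the odd integers, respectively. We must show that $p_0\neq p_1$.

Let $G$ be cubic. The summand of $M(t)$ is the same Laurent polynomial $(1+x_j)^{2k-2}/(4x_j)^{k-1}$ for all $n$ and~$j$. By the second assertion of Lemma~\ref{lem:cot}, $M$ is a polynomial. Hence $p_0-p_1=D\neq0$.

Let $G$ be a tree, so that $k=0$ and $h\geq2$. For odd $n$, the symmetry $j\mapsto n-j$ exchanges the odd and the even terms of $M(t)$. Thus~\eqref{eq:table} gives
\[
 n\,p_1(n-2)=\So_f(n),\qquad\text{where}\quad f(x):=4^{2-h}\,x(1+x)^{h-2}.
\]
By the third assertion of Lemma~\ref{lem:cot}, both sides are polynomials for all $n\geq2$, so the equality also holds at $n=2$. There $x_1=1$, and $2p_1(0)=f(1)=2^{2-h}$. Hence $p_1(0)=2^{1-h}$, whereas $p_0(0)=L_G(0)=1$.
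\end{proof}

\subsection{Computing the constituents}

Theorem~\ref{thm:sum} shows again that $L_G$ depends only on $h$ and $k$, as Wakabayashi~\cite{Wak} proved. Together with~\eqref{eq:table} and~\eqref{eq:C}, it yields every constituent. The two examples below need only $C_1(n)=(n-1)(n-2)/6$.

\begin{example}
For a cubic graph on two nodes we have $(h,k)=(0,2)$, and
\[
 L_G(t)=\frac{n(n^2-1)}{24}+\begin{cases}3n/8&\text{if $t$ is even,}\\ 0&\text{if $t$ is odd.}\end{cases}
\]
With $n=t+2$, this is the quasi-polynomial computed by machine in~\cite{FPRR}. \hfill$\square$
\end{example}

\begin{example}
For the graph of Example~\ref{ex:loop} we have $D=\frac12$, and
\[
 L_G(t)=\begin{cases}(n^2+4)/8&\text{if } t\equiv0\pmod4,\\ n^2/8&\text{if } t\equiv2\pmod4,\\ (n^2-1)/8&\text{if $t$ is odd.}\end{cases}
\]
This reproduces the values $1,1,2,3,5,6,8$. \hfill$\square$
\end{example}

\end{document}
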